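\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[Additivity of Temperley-Lieb channels]{Additivity and classical capacity of\\ Temperley-Lieb quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $N\ge 6$ the minimum output entropy of every $O_N^+$-Temperley-Lieb channel is additive with an arbitrary second channel. For all $N$ above an absolute constant we then determine the classical capacity of every such channel exactly, and show that it equals the Holevo capacity and is strongly additive. This replaces the large $N$ asymptotics of Brannan, Collins, Lee and Youn by identities at fixed $N$.
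\end{abstract}
\maketitle

\section{Introduction}

The classical capacity $C$ of a quantum channel is a limit over tensor powers. Since the minimum output entropy $H_{\min}$ and the Holevo capacity $\chi$ can fail to be additive \cite{Ha09}, the limit cannot be removed in general, and every family of channels calls for its own argument.

Symmetry is a natural source of tractable families. After the work of Al Nuwairan \cite{Al14} and Lieb and Solovej \cite{LiSo14} on $SU(2)$, Brannan and Collins \cite{BrCo18} considered the inclusions $H_k\subset H_l\otimes H_m$ of irreducible representations of the free orthogonal quantum group $O_N^+$. Here the triple $(k,l,m)$ is \emph{admissible}: $k=l+m-2r$ with $0\le r\le\min\{l,m\}$. Tracing out $H_m$ or $H_l$ gives the Temperley-Lieb channels (shortly, TL-channels) $\Phi_k^{l,\bar m}$ and $\Phi_k^{\bar l,m}$. The main estimates of Brannan, Collins, Lee and Youn \cite[Section 4]{BCLY20} give, for a fixed triple and $N\to\infty$,
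\[
H_{\min}(\Phi_k^{l,\bar m})=r\log N+o(1),\qquad \chi(\Phi_k^{l,\bar m})=(l-r)\log N+o(1).
\]
They bound $C$ within a factor of two, and report numerical evidence that $H_{\min}$ is additive for pairs of TL-channels. Youn \cite{Yo21} later approximated TL-channels by partial traces. He obtained the classical, private and quantum capacities, and their strong additivity, up to an error $O(N^{-1}\log N)$ for each fixed triple.

Here we remove the errors for $H_{\min}$, $\chi$ and $C$, in a range of $N$ that does not depend on the triple. Let $h=h_N(k,l,m)$ be the output entropy of the test vector $e_1\otimes e_2\otimes e_1\otimes\cdots$ of \cite{BCLY20}; it is given by \eqref{h} below. For every channel $\Psi$ we show that
\begin{align*}
H_{\min}(\Phi_k^{l,\bar m}\otimes\Psi)&=h+H_{\min}(\Psi)&&(N\ge6),\\
C(\Phi_k^{l,\bar m}\otimes\Psi)&=\log\dim H_l-h+C(\Psi)&&(N\ge N_0),
\end{align*}
where $N_0$ is an absolute constant. Table \ref{tab} compares this with earlier work.

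\begin{table}[h!]
\caption{Results for $O_N^+$-TL-channels.}\label{tab}
\begin{tabular}{l|c|c}
 & \cite{BCLY20,Yo21} & This paper\\ \hline
$H_{\min}$ & asymptotic & exact, $N\ge6$ [sec. \ref{sec:add}]\\ \hline
Additivity of $H_{\min}$ & numerical evidence & any partner, $N\ge6$ [sec. \ref{sec:add}]\\ \hline
$\chi$ and $C$ & asymptotic & exact and equal, $N\ge N_0$ [sec. \ref{sec:cap}]\\ \hline
Additivity of $C$ & asymptotic & any partner, $N\ge N_0$ [sec. \ref{sec:cap}]
\end{tabular}
\end{table}

Exact strong additivity is known for entanglement breaking channels \cite{Sh02}. It was recently proved for phase-covariant channels \cite{Wu26}, for channels with a qubit input or with output rank at most two on pure states \cite{ZhWa26}, and for noise exponentially small in the dimension \cite{ZhFa26}. A general TL-channel is in none of these classes. Our proof has three parts.
\begin{itemize}
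\item All product vectors of $H_k$ have the same output spectrum. This identity determines, up to small errors, how fast the entropy grows away from a product vector.
\item Correlations with the second channel may lower the entropy. We show that they raise it by more, through the information that a local measurement would reveal.
\item A quantum group has no orbits from which to build an optimal ensemble. We prove instead that the Jones-Wenzl projections are fully separable, uniformly in their length.
\end{itemize}
We expect both identities for all $N\ge3$, but do not prove this. For $N=3,4,5$ we obtain additivity of $H_{\min}$ only for the highest and lowest weights, and we have not computed $N_0$.

Section \ref{sec:pre} fixes notation and rewrites the output as a product of two operators. Section \ref{sec:prod} studies product vectors. Section \ref{sec:add} proves additivity, and section \ref{sec:cap} computes the capacity.

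\section{Preliminaries}\label{sec:pre}

\subsection{Entropic quantities}
Hilbert spaces are finite dimensional, logarithms are natural, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We write $H$ for the von Neumann entropy and $H_{\min}(\Phi)=\min_\rho H(\Phi(\rho))$. The Holevo capacity $\chi(\Phi)$ is the maximum of $H(\sum p_x\Phi(\rho_x))-\sum p_xH(\Phi(\rho_x))$ over ensembles, and $C(\Phi)=\lim\chi(\Phi^{\otimes n})/n$. The entanglement of formation $E_F$ of a bipartite state is the least average marginal entropy of a decomposition into pure states.

Let $\tr$ be a positive multiple of the trace. For $\omega>0$ and $\omega'\ge0$ put
\[
D(\omega'\|\omega)=\tr\big(\omega'\log\omega'-\omega'\log\omega-\omega'+\omega\big),\quad
\|z\|_\omega^2=\int_0^\infty\tr\big(z^*(\omega+t)^{-1}z(\omega+t)^{-1}\big)dt .
\]
In an eigenbasis of $\omega$, the second expression divides $|z_{ij}|^2$ by the logarithmic mean of the two eigenvalues. It is decreasing and homogeneous of degree $-1$ in $\omega$, and $\|z+z'\|^2_{\omega+\omega'}\le\|z\|_\omega^2+\|z'\|_{\omega'}^2$ \cite{Li73}. We use the data processing inequality $D(V\omega'V^*\|V\omega V^*)\le D(\omega'\|\omega)$ for contractions $V$, and, as in \cite{GaRo22}, Taylor's formula
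\begin{equation}\label{taylor}
D(\omega'\|\omega)=\int_0^1(1-s)\,\|\omega'-\omega\|^2_{(1-s)\omega+s\omega'}\,ds .
\end{equation}

\subsection{The Temperley-Lieb calculus}
We refer to \cite[Section 3]{BCLY20} and \cite{KaLi94} for the facts recalled here. Let $N=q+q^{-1}\ge3$ with $q<1$, let $[n]=(q^{-n}-q^n)/(q^{-1}-q)$, and put
\[
c=\frac q{1-q^2}=\frac1{\sqrt{N^2-4}},\qquad \lambda=1-c,\qquad \vartheta=\frac{cq}N,\qquad \bar c=\frac c{1-\vartheta}.
\]
All numerical bounds below are worst at the smallest $N$ allowed. For $N=6$ we have $q=0.17157\ldots$, $c=0.17677\ldots$ and $\vartheta=0.00505\ldots$.

Let $H_1=\mathbb C^N$, $\cup=\sum_ie_i\otimes e_i$ and $\cap=\cup^*$. The space $H_n\subset H_1^{\otimes n}$ consists of the tensors killed by every cap on two neighbouring legs. Its dimension is $d_n=[n+1]\le qd_{n+1}$, and $p_n$ is the (Jones-Wenzl) projection onto it. Tracing out an end leg of $p_{n+1}/d_{n+1}$ gives $p_n/d_n$. \emph{Intertwiners} are linear combinations of Temperley-Lieb diagrams.

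Fix an admissible triple and put $a=l-r$, $b=m-r$, so that $k=a+b$. Inserting $r$ nested cups after the $a$-th leg and applying $p_l\otimes p_m$ multiplies squared norms on $H_k$ by $\theta(k,l,m)/[k+1]$, where
\begin{equation}\label{theta}
\theta(k,l,m)=\frac{[r]!\,[a]!\,[b]!\,[k+r+1]!}{[l]!\,[m]!\,[k]!}.
\end{equation}
The normalized map $\alpha:H_k\to H_l\otimes H_m$ is the Stinespring isometry of both TL-channels.

Let $\eta^\dagger$ be the complex conjugate of a tensor $\eta$ with its legs reversed. We identify $|\eta\ra\la\eta'|$ with $\eta\otimes\eta'^\dagger$, so that products and traces of operators are intertwiners, and we put $(|\eta\ra\la\eta'|)^t=|\eta'^\dagger\ra\la\eta^\dagger|$. For $z\in B(H_a)$, $z_n\in B(H_n)$ denotes its marginal on the \emph{last} $n$ legs.

Define creation operators by $S_\eta\eta'=p(\eta\otimes\eta')$, with $p$ the appropriate Jones-Wenzl projection, and write $S_i=S_{e_i}$. Wenzl's recursion becomes the relation (cf.\ \cite{HaNe24})
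\begin{equation}\label{wenzl}
S_v^*S_w=\la v,w\ra-\tfrac{[s]}{[s+1]}S_{\bar v}S_{\bar w}^*\quad\text{on }H_s\qquad(v,w\in H_1).
\end{equation}
Iterating it for $\eta=\sum_j\eta^j\otimes e_j\in H_i$, $i\ge1$, whose caps vanish, we get
\begin{equation}\label{wick}
S_v^*S_\eta=S_{(\la v|\otimes1)\eta}+(-1)^i\tfrac{[s]}{[s+i]}\sum_jS_{\bar v\otimes\eta^j}S_j^*\quad\text{on }H_s .
\end{equation}
For a unit vector $v$ put $Q_v=S_{\bar v}S_{\bar v}^*$. By \eqref{wenzl} its spectrum lies in $\{0\}\cup[1-q,1]$.

Let $\tau$ be the normalized trace on $B(H_r)$, with norm $\|Z\|_\tau=\tau(Z^*Z)^{1/2}$. Define maps into $B(H_r)$ by
\[
\Lambda_a(|\eta\ra\la\eta'|)=S_{\eta'}^*S_\eta\quad(\eta,\eta'\in H_a),\qquad M_n(z)=p_r(z^t\otimes1)p_r\quad(z\in B(H_n),\ n\le r).
\]
The map $M_n$ is positive and unital, $\tau(M_n(z))=\Tr z/d_n$, $\|M_n(z)\|_\tau^2\le\|z\|_2^2/d_n$, and $M_n(|\zeta\ra\la\zeta|)=S_{\zeta^\dagger}S_{\zeta^\dagger}^*$. The next formula is a clasp expansion of the kind found in \cite{FrKh97}. We include a proof.

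\begin{lem}\label{lem:exp}
We have
\[
\Lambda_a(\rho)=\sum_{n=0}^{\min\{a,r\}}(-1)^nc_nM_n(\rho_n),\qquad c_n=c_n(a,r)=\frac{[a]!\,[r]!\,[a+r-n]!}{[n]!\,[a-n]!\,[r-n]!\,[a+r]!}.
\]
If $a,r\ge1$, then $1/N\le c_1\le c$ and $c_{n+1}\le\vartheta c_n$ for $n\ge1$. For a state $\rho$ the operators $c_nM_n(\rho_n)$ decrease with $n$. In particular $\lambda\le1-cM_1(\rho_1)\le\Lambda_a(\rho)\le1$.
\end{lem}
\begin{proof}
Write $\eta=\sum e_i\otimes\eta_i=\sum\eta^j\otimes e_j\in H_a$. By \eqref{wenzl} and \eqref{wick},
\[
S_\eta^*S_\eta=\sum_iS_{\eta_i}^*S_{\eta_i}-\tfrac{[a+r-1]}{[a+r]}W^*W,\qquad W=\sum_iS_i^*S_{\eta_i}=\pm\tfrac{[r]}{[a+r-1]}\sum_jS_{\eta^j}S_j^*.
\]
By induction on $a$ the expansion holds with
\[
c_n(a,r)=c_n(a-1,r)+\tfrac{[r]^2}{[a+r][a+r-1]}c_{n-1}(a-1,r-1).
\]
The stated numbers solve this recursion, since $[a][a+r-n]=[a-n][a+r]+[n][r]$. Next, $1/N\le[s][t]/[s+t]\le c$ for $s,t\ge1$. This bounds $c_1$ and gives $c_{n+1}/c_n=\frac{[a-n][r-n]}{[n+1][a+r-n]}\le\frac{cq^n}{[n+1]}$. Finally $\rho_{n+1}\le N\,1\otimes\rho_n$ and $N\vartheta<1$, while $c_1M_1(\rho_1)\le1$.
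\end{proof}

We set $c_n=0$ for $n>\min\{a,r\}$. Throughout, a prime marks the corresponding object with $b$ in place of $a$.

\subsection{The output as a product of two operators}
View $H_a\otimes H_b$ as $B(H_b,H_a)$. Then $\alpha X=(\mu d_r)^{-1/2}p_l(X\otimes1_{H_r})p_m$ for $X\in H_k$, where $\mu d_r=\theta(k,l,m)/[k+1]$. Define $\mc V$ on all of $H_a\otimes H_b$ by $\la X,\mc VX\ra=d_r^{-1}\|p_l(X\otimes1)p_m\|_2^2$.

\begin{lem}\label{lem:V}
We have $\mc V\ge\mu$, and $\mc V=\mu$ on $H_k$. If $a,b,r\ge1$ and $\rho,\rho'$ are states on $H_a,H_b$, then
\[
\Omega:=\tau\big(\Lambda_a(\rho)\Lambda_b(\rho')\big)-\mu\ \ge\ \frac{\mu}{N(N^2-2)}\Tr(\rho_1\rho_1').
\]
\end{lem}
\begin{proof}
On the copy of $H_{k-2j}$ in $H_a\otimes H_b$, the intertwiner $\mc V$ is the scalar $\mu_j=\frac{\theta(k-2j,l,m)}{d_r\theta(k-2j,a,b)}$. Here $\mu_0=\mu$, and by \eqref{theta}
\[
\frac{\mu_{j+1}}{\mu_j}=\frac{[j+r+1][k-j+1]}{[j+1][k-j+r+1]}=1+\frac{[r][k-2j]}{[j+1][k-j+r+1]} .
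\]
If $a,b,r\ge1$, then $\mu_1/\mu_0-1\ge[2]/[4]=1/(N^2-2)$. Moreover $1-p_k$ dominates the projection $N^{-1}{\cup}{\cap}$ on legs $a,a+1$. Evaluating at rank one $X$ proves the bound for pure $\rho,\rho'$, and linearity gives the rest.
\end{proof}

Now let $K,K'$ be Hilbert spaces and $\psi\in H_k\otimes K\otimes K'$ a unit vector. Let $H_{\rm out}(\psi)$ be the entropy of the marginal of $(\alpha\otimes1)\psi$ on $H_l\otimes K$. Regard $\psi$ as an operator
\[
X=\sum_i\sqrt{\sigma_i}\,|f_i\ra\la g_i|:\ H_b\otimes\overline{K'}\to H_a\otimes K,\qquad\sigma_1\ge\sigma_2\ge\dots>0,
\]
with $(f_i)$, $(g_i)$ orthonormal, and put $\sigma=\operatorname{diag}(\sigma_i)$. Let $\A,\B$ be the block matrices with entries
\[
A_{ij}=\Lambda_a(\Tr_K|f_j\ra\la f_i|),\qquad B_{ij}=\Lambda_b(\Tr_{K'}|g_j\ra\la g_i|).
\]
They are compressions of $p_l$ and $p_m$, so $0\le\A,\B\le1$. Put $\tilde\A=\sigma^{1/2}\A\sigma^{1/2}$, and define $\tilde\B$ likewise. With $\tr=\Tr\otimes\tau$, the formula for $\alpha$ gives
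\begin{equation}\label{Hout}
H_{\rm out}(\psi)=\log(\mu d_r)+\mu^{-1}\mc F,\qquad \mc F=-\tr(Z\log Z),\quad Z=\tilde\B^{1/2}\A\tilde\B^{1/2}.
\end{equation}

\section{Product vectors and their outputs}\label{sec:prod}

In this section $N\ge6$ and $a,r\ge1$. Fix a product $\xi=\xi_1\otimes\dots\otimes\xi_k\in H_k$ of unit vectors; membership in $H_k$ means $\xi_{s+1}\perp\bar\xi_s$. Put
\[
\zeta_n=\xi_{a-n+1}\otimes\dots\otimes\xi_a,\qquad\zeta_n'=(\xi_{a+1}\otimes\dots\otimes\xi_{a+n})^\dagger,
\]
and let $\Pi_n,\Pi_n'$ be the projections onto these vectors. The vectors $v=\zeta_1$ and $w=\zeta_1'$ are orthogonal. Set
\[
A_0=\Lambda_a(\Pi_a),\qquad B_0=\Lambda_b(\Pi_b'),\qquad L=\log(B_0A_0),\qquad Y=B_0-LB_0 .
\]
If $b=0$, then $B_0=1$, and all terms involving $w$ or $\Pi'_n$ with $n\ge1$ are absent. By \eqref{Hout} the output entropy of $\xi$ is
\begin{equation}\label{h}
h=\log(\mu d_r)+\mu^{-1}\mc F_0,\qquad\mc F_0=-\tau\big(B_0A_0\log(B_0A_0)\big).
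\end{equation}

We have $A_0\ge1-cQ_v$ and $B_0\ge1-cQ_w\ge\lambda+cQ_v$. Since $(1-ct)(\lambda+ct)\ge\lambda$ on $[0,1]$, the spectrum of $B_0A_0$ lies in $[\lambda,1]$. Also $L=A_0^{-1/2}\log(A_0^{1/2}B_0A_0^{1/2})A_0^{1/2}$ vanishes on $\ker Q_v\cap\ker Q_w$, which has codimension at most $2qd_r$. Hence
\begin{equation}\label{L}
\|L\|\le0.215,\qquad\|L\|_\tau\le0.586\,\|L\|,\qquad\mu=\tau(A_0B_0)\ge1-2c/N\ge0.94 .
\end{equation}

\subsection{Walks}
Let $\mc W_j$ be the unital algebra generated by $B_0$ and the $M_n(\Pi_n)$ with $n\le\min\{j,r\}$, and let $\mc W=\mc W_a$. It contains $A_0$, $L$ and $Y$. Define $M_n^*$ by $\Tr(M_n^*(Z)z)=\tau(ZM_n(z))$. For $1\le j<n\le a$ let $V_j^n=H_n\cap(H_1^{\otimes(n-j)}\otimes\zeta_j)$.

\begin{lem}\label{lem:walk}
\begin{enumerate}
\item The spectrum of $B_0A_0$, with multiplicities, does not depend on $\xi$. Hence neither does $h$.
\item If $Z\in\mc W_j$, then $M_n^*(Z)$ acts as a scalar on $V_j^n$. If $Z\in\mc W$, then $M_n^*(Z)$ minus a multiple of $\Pi_n$ acts as a scalar on $V_{n-1}^n$, and $M_1^*(Z)\in\operatorname{span}\{1,\Pi_1,\Pi_1'\}$.
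\item If $Z\in\mc W$, every intertwiner into $H_1^{\otimes(n+n')}$ maps $\zeta_n\otimes Z\otimes\zeta_{n'}'^\dagger$ to a multiple of $\zeta_n\otimes\zeta_{n'}'^\dagger$.
\end{enumerate}
\end{lem}
\begin{proof}
To a walk on $\{0,\dots,k\}$ attach a product tensor, with a factor $\xi_s$ for each step $s-1\to s$ and $\bar\xi_s$ for each step $s\to s-1$. A cap deletes two consecutive steps if they are opposite, and gives zero otherwise. A diagram consists of caps followed by cups. It therefore sends a walk to zero, or to a walk with cups inserted that has the same endpoints and visits no new vertex. This rule does not depend on $\xi$.

Every element of $\mc W_j$ is a sum of intertwiners applied to closed walks at $a$ that stay in $[a-j,k]$. Thus the moments $\tau((B_0A_0)^s)$ do not depend on $\xi$, which is (1). For (3), the only walk of length at most $n+n'$ from $a-n$ to $a+n'$ is the straight one.

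For (2), only nested central cups survive $p_n\otimes p_n$. So $M_n^*(Z)$ is a combination of operators $p_n(1\otimes|\pi'\ra\la\pi|)p_n$, where $\pi,\pi'$ are walks of the same length $i\le n$ from a common vertex to $a$. Read $\pi$ backwards from $a$. If it goes up in one of its first $j+1$ steps, then $1\otimes\la\pi|$ kills $V_j^n$: for the first step because $w\perp v$, and for a later step because the contraction is then a cap. In the first two cases of (2), the only other possibility is that $\pi$ is straight. Then $\pi'=\pi=\zeta_i$, and the operator is the identity on $V^n_j$ if $i\le j$, and is $\Pi_n$ otherwise. For $n=1$ the only walks are the empty one, $v$ and $w$.
\end{proof}

For a state $\rho$ on $H_a$ put $\eps_n=1-\Tr(\rho_n\Pi_n)$.

\begin{lem}\label{lem:gap}
The weight of $\rho_n$ outside $V_j^n$ is at most $N\eps_j/(1-q)$.
\end{lem}
\begin{proof}
The operator $p_n(1\otimes\Pi_j)p_n$ has $V_j^n$ as its eigenspace for $1$. Its nonzero spectrum is that of $S_\zeta^*S_\zeta$ on $H_{n-j}$, where $\zeta=\zeta_j^\dagger$. If $e$ is the last factor of $\zeta$, then $1-cQ_e\le S_\zeta^*S_\zeta\le S_e^*S_e\le1-Q_e/N$. So every eigenvalue other than $1$ is at most $1-(1-q)/N$.
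\end{proof}

\subsection{The distance from a product vector}
For $1\le i\le a$ choose a product unit vector $\xi^{(i)}\in H_k$ that agrees with $\xi$ after position $a-i+1$ and whose factor at that position is orthogonal to $\xi_{a-i+1}$. Its projections $\Pi_n^{(i)}$ equal $\Pi_n$ for $n<i$ and are orthogonal to $\Pi_n$ for $n\ge i$. Put $x_i=\Lambda_a(\Pi_a^{(i)})-A_0$ and $U_i=\frac12\|x_i\|_\tau^2$.

\begin{lem}\label{lem:quad}
There are numbers $u_n$, independent of $\xi$, such that
\begin{equation}\label{quad}
\|\Lambda_a(\Delta)\|_\tau^2=\sum_{n\ge1}u_n\|\Delta_n\|_2^2\qquad\text{whenever }\Tr\Delta=0 .
\end{equation}
We have $U_i=\sum_{n\ge i}u_n$. Both $u_n$ and $U_n$ lie between $0.96\,c_n^2/d_n$ and $1.01\,c_n^2/d_n$, and $NU_{n+1}\le10^{-4}u_n$.
\end{lem}
\begin{proof}
The left side of \eqref{quad} is a combination of diagrams on four blocks of $a$ legs. A diagram with no arc inside a block joins cyclically adjacent blocks by $a-n,n,a-n,n$ arcs, and so contributes $\|\Delta_n\|_2^2$. This gives \eqref{quad} and the formula for $U_i$.

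For $i>r$ we have $x_i=0$. For $i\le r$, the tensor $(\Pi_i^{(i)}-\Pi_i)^t$ lies in $H_{2i}$, and \eqref{theta} gives
\[
\frac{d_i}2\|M_i(\Pi_i^{(i)}-\Pi_i)\|_\tau^2=\frac{d_i\,\theta(2i,r,r)}{d_r\,[2i+1]}=\prod_{j=1}^i\frac{[j]\,[r+j+1]}{[i+j+1]\,[r-i+j]}\ge\prod_{j\ge1}(1-q^{2j})\ge1-cq .
\]
This number is also at most $1$. The later terms in the expansion of $x_i$ have total norm at most $\sqrt2\sum_{n>i}c_n/\sqrt{d_n}\le0.0022\sqrt2\,c_i/\sqrt{d_i}$. Hence $0.965\le U_id_i/c_i^2\le1.005$. The other claims follow from $u_i=U_i-U_{i+1}$ and $c_{i+1}^2/d_{i+1}\le\vartheta^2q\,c_i^2/d_i$.
\end{proof}

We measure the distance from $\rho$ to $\Pi_a$ by $\mc E=\sum_{n\ge1}u_n\eps_n$.

\begin{prop}\label{prop:gain}
For every state $\rho$ on $H_a$ we have $\tau\big((\Lambda_a(\rho)-A_0)Y\big)\ge0.95\,\mc E$.
\end{prop}
\begin{proof}
The left side is $\sum_{n\ge1}(-1)^nc_n\Tr\big((\rho_n-\Pi_n)M_n^*(Y)\big)$. We first find real numbers $t_n,z$, independent of $\rho$, such that
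\begin{equation}\label{lin}
\Big|\tau\big((\Lambda_a(\rho)-A_0)Y\big)-\sum_{n\ge1}t_n\eps_n+c_1z\la w,\rho_1w\ra\Big|\le0.01\,\mc E .
\end{equation}
The term $n=1$ has exactly this form by Lemma \ref{lem:walk}(2), with $z$ the coefficient of $\Pi_1'$ in $M_1^*(Y)$.

Let $A^{[j]}\in[\lambda,1]$ be the expansion of $A_0$ cut off after the term $n=j$, and put
\[
Y^{[j]}=B_0-B_0^{1/2}\log\big(B_0^{1/2}A^{[j]}B_0^{1/2}\big)B_0^{1/2}\in\mc W_j,\qquad\text{so that }Y^{[a]}=Y .
\]
For $j'\ge j\ge1$ the difference $A^{[j']}-A^{[j-1]}$ is semidefinite with norm at most $c_j$. By operator monotonicity of $\log$, the spectrum of $Y^{[j']}-Y^{[j-1]}$ has diameter at most $c_j/\lambda$. Using also $1-t\le-\log t\le t^{-1}-1$, we get
\begin{equation}\label{Y}
1-c^2Q_w\le Y^{[0]}\le1,\qquad Y^{[0]}\le Y\le A_0^{-1}\le1+\tfrac c\lambda Q_v .
\end{equation}
For $n\ge2$ write $Y$ as the sum of the $n-1$ successive differences of $0,Y^{[1]},\dots,Y^{[n-2]},Y$. The $j$-th has spectral diameter at most $1.5\,c_j$; for $j=1$ we use $c^2\le Nc^2c_1\le0.19\,c_1$. Its image under $M_n^*$ has spectral diameter at most $1.5\,c_j/d_n$. By Lemma \ref{lem:walk}(2) this image is a scalar on $V_j^n$, after we subtract a multiple of $\Pi_n$ when $j=n-1$. The subtraction creates no new eigenvalue, as $\dim V_{n-1}^n\ge2$, and it produces the term $t_n\eps_n$. By Lemma \ref{lem:gap}, what remains is at most
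\[
\sum_{j\ge1}\frac{1.5Nc_j\eps_j}{1-q}\sum_{n>j}\frac{c_n}{d_n}\le\frac{1.5\,cq^2}{(1-q)(1-\vartheta q)}\sum_{j\ge1}\frac{c_j^2}{d_j}\eps_j\le0.01\,\mc E .
\]
This proves \eqref{lin}.

We now evaluate the $t_n$ by testing on $\xi^{(i)}$, $i\le\min\{a,r\}$. The operators $Z_0=B_0^{1/2}A_0B_0^{1/2}$ and $Z_i=B_0^{1/2}(A_0+x_i)B_0^{1/2}$ have the same spectrum by Lemma \ref{lem:walk}(1). Therefore $\tau(x_iY)=D(Z_i\|Z_0)$. Data processing and \eqref{taylor} bound this above by $U_i/\lambda$. For a lower bound, use $\|y\|_\omega^2\ge\tau(yO)^2/\tau(\omega O^2)$ in \eqref{taylor}, with the Hermitian operator $O=B_0^{-1/2}x_iB_0^{-1/2}$. We get
\[
D(Z_i\|Z_0)\ge\frac{\|x_i\|_\tau^4}{2\tau(x_iB_0^{-1}x_i)}\ge\frac{U_i}{1+\frac c\lambda\tau(x_iQ_wx_i)/\|x_i\|_\tau^2}.
\]
By \eqref{wenzl}, $\|S_{\bar w}^*S_{\bar e}\|\le q$ for unit $e\perp w$. So $\tau(x_iQ_wx_i)\le4q^2(\sum_{n\ge i}c_n/\sqrt{d_n})^2\le2.1q^2\|x_i\|_\tau^2$, and $D(Z_i\|Z_0)\ge0.986\,U_i$. Now \eqref{lin} for $\rho=\Pi_a^{(i)}$ gives $0.976\,U_i\le\sum_{n\ge i}t_n\le1.23\,U_i$. Hence $t_n\ge0.97\,u_n$.

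It remains to bound $z$. For orthogonal unit vectors $e,e'$, the operator $S_{\bar e}^*S_{\bar e'}$ on $H_{r-1}$ has norm at most $q$ and rank at most $q^2d_r$, so $\tau(Q_eQ_{e'})\le q^4$. Taking $e\perp v,w$ and using \eqref{Y}, we find $z=\tau((Q_w-Q_e)Y)\le(c/\lambda+c^2)q^4$. Since $u_1\ge0.96\,c_1/N^2$, we get $c_1z\la w,\rho_1w\ra\le0.01\,u_1\eps_1$. The proposition follows from \eqref{lin}.
\end{proof}

So far $\xi$ was arbitrary. We now adapt it to a given pair of states.

\begin{lem}\label{lem:choice}
Let $\rho,\rho'$ be states on $H_a,H_b$, and let $\Omega$ be as in Lemma \ref{lem:V}. One can choose $\xi$ so that
\[
\|\Lambda_a(\rho)-A_0\|_\tau^2+\|\Lambda_b(\rho')-B_0\|_\tau^2\le1.001(\mc E+\mc E')+1.2\,\Omega .
\]
\end{lem}
\begin{proof}
Note that $\|\rho_n-\Pi_n\|_2^2=\Tr\rho_n^2-1+2\eps_n$. Also $\Tr\omega^2\le\|\omega\|\le\|P\omega P\|+\Tr((1-P)\omega)$ for any state $\omega$ and projection $P$.

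Averaging over the eigenvectors of $\rho_1$, with the eigenvalues as weights, shows that one of them, $v$, satisfies
\[
u_1\big(\Tr\rho_1^2-\la v,\rho_1v\ra\big)+u_1'\la v,\rho_1'v\ra\le u_1'\Tr(\rho_1\rho_1').
\]
The right side is at most $1.2\,\Omega$ by Lemma \ref{lem:V}, because $u_1'\le1.01/(N(N^2-4))$. Let $w$ maximize $\la w,\rho_1'w\ra$ on the unit sphere of $v^\perp$. Then $\|\rho_1'-\Pi_1'\|_2^2\le\eps_1'+\la v,\rho_1'v\ra$. So the two terms $n=1$ of \eqref{quad} add up to at most $u_1\eps_1+u_1'\eps_1'+1.2\,\Omega$.

For $n\ge2$ let $\zeta_n$ maximize $\la\zeta,\rho_n\zeta\ra$ on the unit sphere of $V_{n-1}^n$, which consists of product vectors. Lemma \ref{lem:gap} gives $\|\rho_n-\Pi_n\|_2^2\le\eps_n+N\eps_{n-1}/(1-q)$. Choose $\zeta_n'$ in the same way, and sum using Lemma \ref{lem:quad}.
\end{proof}

\section{Strong additivity of the minimum output entropy}\label{sec:add}

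We return to the vector $\psi\in H_k\otimes K\otimes K'$. Let $\rho=\Tr_KXX^*$ and $\rho'=\Tr_{K'}X^*X$, and put
\[
G=H(\sigma)-E_F(\psi_{KK'}),\qquad\Delta^{ij}=\Tr_K|f_j\ra\la f_i|-\delta_{ij}\rho,\qquad A_1=\Lambda_a(\rho).
\]
Each $\Delta^{ij}$ is traceless. We have $\A=1\otimes A_1+\A^\circ$, where $A^\circ_{ij}=\Lambda_a(\Delta^{ij})$ and $\sum_i\sigma_iA_{ii}^\circ=0$. Define $B_1$ and $\B^\circ$ likewise. Finally let $s_{ij}=\log(\sigma_i/\sigma_j)$ and
\[
\beta_{ij}=\sqrt{\sigma_i\sigma_j}\,\frac{s_{ij}/2}{\sinh(s_{ij}/2)}\ge\min\{\sigma_i,\sigma_j\},\qquad\text{so that}\quad\|\sigma^{1/2}z\sigma^{1/2}\|_\sigma^2=\sum_{i,j}\beta_{ij}|z_{ij}|^2 .
\]

\subsection{Local measurements}
The number $G$ dominates the information gained by any measurement on $H_a$, an observation also used in \cite[Section 2.4]{SoFa26}. We need a form of it that is free of the dimensions of $K$ and $K'$.

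\begin{lem}\label{lem:meas}
Let $N\ge3$. Then
\[
\sum_{i,j}\beta_{ij}\|\Delta^{ij}_n\|_2^2\le2d_nG,\qquad\sum_{i,j}\beta_{ij}\|A^\circ_{ij}\|_\tau^2\le2\bar c^2G,\qquad D(\tilde\A\|\sigma\otimes A_1)\le\frac{2\bar c^2}\lambda G .
\]
The same bounds hold on the side of $H_b$.
\end{lem}
\begin{proof}
Let $O=\sum_xo_x|x\ra\la x|$ be a unitary on $H_1^{\otimes a}$. Put $\omega_x=X^*(|x\ra\la x|\otimes1)X$ and $\pi_x=\Tr\omega_x$, so that $\sum\omega_x=\sigma$ in the basis $(g_i)$. Measuring $x$ and then measuring $H_b$ in a basis decomposes $\psi_{KK'}$ into pure states. By concavity, their average entropy is at most $\sum\pi_xH(\omega_x/\pi_x)$. With \eqref{taylor} and subadditivity we obtain
\[
G\ge\sum_xD(\omega_x\|\pi_x\sigma)\ge\frac12\Big\|\sum_xo_x(\omega_x-\pi_x\sigma)\Big\|_\sigma^2=\frac12\sum_{i,j}\beta_{ij}|\Tr(O\Delta^{ij})|^2 .
\]
Averaging over an orthogonal basis of $d_n^2$ unitaries of $H_n$, extended to $H_1^{\otimes a}$, gives the first bound. The second follows from Lemma \ref{lem:exp} and the triangle inequality. The third follows from \eqref{taylor}, since $(1-s)\sigma\otimes A_1+s\tilde\A\ge(1-s)\lambda\,\sigma\otimes1$.
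\end{proof}

This already settles the extremal weights.

\begin{prop}\label{prop:ext}
If $N\ge3$ and $k\in\{l+m,|l-m|\}$, then $H_{\rm out}(\psi)\ge H_{\min}(\Phi_k^{l,\bar m})+E_F(\psi_{KK'})$.
\end{prop}
\begin{proof}
If $r=0$, then $H_{\rm out}(\psi)=H(\sigma)$, $H_{\min}=0$ and $G\ge0$. Otherwise we may assume $b=0$. Then $\B=1$ and $\tau(A_{ii})=\mu$, so
\[
\mc F=\mu H(\sigma)-\tau(A_1\log A_1)-D(\tilde\A\|\sigma\otimes A_1).
\]
Here $2\bar c^2/\lambda\le0.82$ and $\mu\ge1-c/N\ge0.85$. By \eqref{Hout}, $H_{\rm out}(\psi)\ge H(\Phi_k^{\bar l,m}(\rho))+H(\sigma)-G$. Complementary channels have the same $H_{\min}$, so we are done.
\end{proof}

\subsection{A bilinear lower bound}
Assume now $N\ge6$ and $a,r\ge1$, and take $\xi$ from Lemma \ref{lem:choice}. Let $\mathsf L$ and $\mathsf R$ be left multiplication by $L$ and right multiplication by $L^*$ on $B(H_r)$. After conjugation by $y\mapsto A_0^{1/2}yA_0^{1/2}$ they are commuting self-adjoint operators. Hence
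\begin{equation}\label{calc}
|\tau(x\,g(\mathsf L,\mathsf R)y)|\le\lambda^{-1}\|x\|_\tau\|y\|_\tau\sup_{[\log\lambda,0]^2}|g|
\end{equation}
for every function $g$. Put $\varphi(s)=s/(e^s-1)$, $\gamma(s)=\frac s2\coth\frac s2$, and
\[
\kappa(s,t)=1+\frac{se^s-te^t}{e^s-e^t}=1+s+\varphi(s-t)=1+\frac{s+t}2+\gamma(s-t).
\]
Such kernels also govern the local additivity theorem of \cite{GoFr13}. Define the bilinear form
\[
\mc B(\A,\B)=-\sum_{i,j}\sqrt{\sigma_i\sigma_j}\;\tau\big(A_{ji}\,\kappa(\log\sigma_i+\mathsf L,\log\sigma_j+\mathsf R)B_{ij}\big).
\]

\begin{lem}\label{lem:tan}
With $D_A=D(\tilde\A\|\sigma\otimes A_0)$ and $D_B=D(\tilde\B\|\sigma\otimes B_0)$,
\[
\mc F\ge\mc B(\A,\B)+\tau(A_1B_0)+\tau(A_0B_1)-\tfrac12(1+\lambda^{-1})(D_A+D_B).
\]
\end{lem}
\begin{proof}
We only use $0\le\A,\B\le1$, so by continuity we may assume $\B>0$. Put
\[
Z'=\tilde\B^{1/2}A_0\tilde\B^{1/2},\quad\hat\A=A_0^{-1/2}\A A_0^{-1/2},\quad\hat\B=A_0^{1/2}\tilde\B A_0^{1/2},\quad\omega=\sigma\otimes A_0^{1/2}B_0A_0^{1/2}.
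\]
Then $\tr(Z\log Z')=\tr(\hat\A\,\hat\B\log\hat\B)$, and therefore
\[
\mc F=-\tr\big(\hat\A(\hat\B\log\hat\B+\hat\B)\big)+\tau(A_0B_1)-D(Z\|Z').
\]
Since $\tilde\B^{1/2}\sigma^{-1/2}$ is a contraction, $D(Z\|Z')\le D_A$. Let $g'_\omega$ be the Fr\'echet derivative at $\omega$ of the operator convex function $t\log t$. Then $\hat\B\log\hat\B=g'_\omega(\hat\B)-\omega+\mc R$, where $\mc R\ge0$ and $\tr\mc R=D(\hat\B\|\omega)\le D_B$. As $\hat\A\le\lambda^{-1}$, we have $\tr(\hat\A\mc R)\le\lambda^{-1}D_B$. Also $\tr(\hat\A\omega)=\tau(A_1B_0)$, and the divided difference formula for $g'_\omega$ gives $-\tr(\hat\A(g'_\omega(\hat\B)+\hat\B))=\mc B(\A,\B)$.

This proves the inequality with error $D_A+\lambda^{-1}D_B$. Both $\mc F$ and $\mc B$ are unchanged when the two sides are exchanged, and we average the two inequalities.
\end{proof}

Write $\sum'$ for a sum over $i\le j$ in which the terms $i=j$ have weight $\frac12$, and put
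\[
\mc C={\sum}'\sqrt{\sigma_i\sigma_j}\;\tau\big(A^\circ_{ji}L(B^\circ_{ji})^*\big).
\]

\begin{lem}\label{lem:main}
We have $\mc F\ge\mc F_0+\mu H(\sigma)+0.15(\mc E+\mc E')-0.25\,G-2|\mc C|$.
\end{lem}
\begin{proof}
Write $\mc B=\mc B_0+\mc B_1$, where $\mc B_0$ is obtained by replacing $\mathsf L$ and $\mathsf R$ by $0$.

Let $X_i=\sqrt{\sigma_i}|f_i\ra\la g_i|$ and $\Gamma_{ji}=\la X_j,(\mc V-\mu)X_i\ra=\sqrt{\sigma_i\sigma_j}\,\tau(A_{ji}B_{ij})-\mu\sigma_i\delta_{ij}$. By Lemma \ref{lem:V}, $\Gamma$ is positive semidefinite with zero row and column sums. Thus
\[
\mc B_0(\A,\B)=\mu H(\sigma)-2\mu-\sum\Gamma_{ji}\gamma(s_{ij}).
\]
In $\gamma(s)=1+\sum_{n\ge1}2s^2/(s^2+4\pi^2n^2)$ each summand is a constant minus a positive definite function. So $\sum\Gamma_{ji}\gamma(s_{ij}/2)\le0$. Since $2\gamma(s/2)-\gamma(s)=\frac{s/2}{\sinh(s/2)}$, Lemma \ref{lem:meas} gives
\[
-\sum\Gamma_{ji}\gamma(s_{ij})\ge\sum\beta_{ij}\tau(A_{ji}B_{ij})-\mu=\Omega+\sum\beta_{ij}\tau(A^\circ_{ji}B^\circ_{ij})\ge\Omega-2\bar c^2G .
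\]

For $i=j$ the kernel of $\mc B_1$ is $\kappa(\mathsf L,\mathsf R)-2$, independently of $i$. Hence $\mc B_1(\A,\B)=\mc B_1(A_1,B_1)+\mc B_1(\A^\circ,\B^\circ)$. Put $x=A_1-A_0$ and $y=B_1-B_0$. The number $\kappa(s,t)-2$ lies between $s$ and $t$. Using $LB_0=B_0L^*$, $A_0L=L^*A_0$ and \eqref{calc}, we get
\[
\mc B_1(A_1,B_1)\ge\mc F_0-\tau(xLB_0)-\tau(yL^*A_0)-\frac{\log\lambda^{-1}}{2\lambda}(\|x\|_\tau^2+\|y\|_\tau^2).
\]
In $\mc B_1(\A^\circ,\B^\circ)$ the terms $(i,j)$ and $(j,i)$ are complex conjugates. For $i\le j$ the kernel is $\mathsf L+\varphi(s_{ij}+\mathsf L-\mathsf R)-\varphi(s_{ij})$, with $s_{ij}\ge0$. Since $|(\log\varphi)'|\le1$,
\[
|\varphi(s+t)-\varphi(s)|\le\frac c\lambda\varphi(s)\le\frac c\lambda\,\frac{s/2}{\sinh(s/2)}\qquad(s\ge0,\ |t|\le\log\lambda^{-1}).
\]
So $|\mc B_1(\A^\circ,\B^\circ)|\le2|\mc C|+2\bar c^2c\lambda^{-2}G$, by \eqref{calc} and Lemma \ref{lem:meas}.

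Finally $D_A=D(\tilde\A\|\sigma\otimes A_1)+D(A_1\|A_0)\le2\bar c^2G/\lambda+\|x\|_\tau^2/(2\lambda)$, and similarly for $D_B$. We have
\[
2\bar c^2\Big(1+\frac c{\lambda^2}+\frac{1+\lambda^{-1}}\lambda\Big)\le0.25,\qquad\frac{\frac12(1+\lambda^{-1})+\log\lambda^{-1}}{2\lambda}\le0.791 .
\]
With $Y'=A_0-L^*A_0$, Lemma \ref{lem:tan} therefore yields
\[
\mc F-\mc F_0-\mu H(\sigma)\ge\tau(xY)+\tau(yY')+\Omega-0.791(\|x\|_\tau^2+\|y\|_\tau^2)-0.25\,G-2|\mc C| .
\]
Apply Proposition \ref{prop:gain} on both sides, then Lemma \ref{lem:choice} and $\Omega\ge0$.
\end{proof}

Lemma \ref{lem:meas} alone cannot bound $\mc C$, because $\sqrt{\sigma_i\sigma_j}$ may be much larger than $\beta_{ij}$. The dangerous part of $\mc C$ vanishes for diagrammatic reasons.

\begin{lem}\label{lem:cross}
We have $2|\mc C|\le0.4\sqrt G\,(\sqrt{\mc E}+\sqrt{\mc E'})$.
\end{lem}
\begin{proof}
By \eqref{quad} there is a partial isometry $J=(J_n):\bigoplus_{n\ge1}B(H_n)\to(B(H_r),\|\cdot\|_\tau)$ that sends $(\sqrt{u_n}\Delta_n)_n$ to $\Lambda_a(\Delta)$ for traceless $\Delta$, and vanishes on the orthogonal complement of these vectors. Both $\Delta_n^t$ and $\Lambda_a(\Delta)$ are intertwiners applied to $\Delta^t$, so $J_n(z)$ is an intertwiner applied to $z^t$. With $\Pi_n^\perp=1-\Pi_n$, split $A^\circ_{ji}=A^+_{ji}+A^-_{ji}$, where
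\[
A^+_{ji}=\sum_n\sqrt{u_n}\,J_n(\Pi_n\Delta^{ji}_n\Pi_n^\perp),\qquad
A^-_{ji}=\sum_n\sqrt{u_n}\,J_n\big(\Pi_n^\perp\Delta^{ji}_n-\Tr(\Pi_n^\perp\Delta^{ji}_n)\Pi_n\big).
\]
Split $B^\circ_{ji}$ in the same way. We have
\[
\tau\big(J_n(|\zeta_n\ra\la\eta|)\,L\,J'_{n'}(|\zeta'_{n'}\ra\la\eta'|)^*\big)=\big\la\eta\otimes\eta'^\dagger,\,T(\zeta_n\otimes L\otimes\zeta_{n'}'^\dagger)\big\ra
\]
for an intertwiner $T$. By Lemma \ref{lem:walk}(3) this is zero when $\eta\perp\zeta_n$. Hence $\tau(A^+_{ji}L(B^+_{ji})^*)=0$, and $\mc C=\mc C_1+\mc C_2$, where $\mc C_1$ pairs $A^-$ with $B^\circ$ and $\mc C_2$ pairs $A^+$ with $B^-$.

We claim that for every $W\in B(H_r)$,
\begin{equation}\label{lower}
\sum_{i,j}\sigma_i|\tau(WA^-_{ji})|^2\le2\|W\|_\tau^2\,\mc E .
\end{equation}
Indeed, write $\tau(WJ_n(\cdot))=\Tr(z^{(n)}\,\cdot)$, so that $\sum\|z^{(n)}\|_2^2\le\|W\|_\tau^2$. Put
\[
O=\sum_n\sqrt{u_n}\;1\otimes\big(z^{(n)}-\Tr(z^{(n)}\Pi_n)\big)\Pi_n^\perp .
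\]
Then $\tau(WA^-_{ji})=\la f_j,(O-\Tr\rho O)f_i\ra$. By Bessel's inequality the left side of \eqref{lower} is at most $\|O\rho^{1/2}\|_2^2\le(\sum_n\sqrt{2u_n\eps_n}\,\|z^{(n)}\|_2)^2$. This proves the claim.

In $\mc C_1$, expand $B^\circ_{ji}$ by Lemma \ref{lem:exp}, and expand $\Delta'^{ji}_n$ in matrix units $\epsilon$ of $B(H_n)$. We have $\sum_\epsilon M_n(\epsilon)^*M_n(\epsilon)\le d_n$. Also $\sum'\sigma_j\|\Delta'^{ji}_n\|_2^2\le d_nG$ by Lemma \ref{lem:meas}. The Cauchy-Schwarz inequality in $(i,j,\epsilon)$, together with \eqref{lower} for $W=LM_n(\epsilon)^*$, gives
\[
|\mc C_1|\le\sqrt2\,\|L\|_\tau\sqrt{\mc EG}\,\sum_{n\ge1}c_n'd_n .
\]
In $\mc C_2$, expand $\Pi_n\Delta^{ji}_n\Pi_n^\perp$ in $d_n-1$ matrix units $|\zeta_n\ra\la\eta|$, and use $\|J_n(|\zeta_n\ra\la\eta|)L\|_\tau\le\|L\|$. The same argument, with \eqref{lower} for $B^-$, gives
\[
|\mc C_2|\le\sqrt2\,\|L\|\sqrt{\mc E'G}\,\sum_{n\ge1}\sqrt{u_n}\,d_n .
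\]
Now $\sum_{n\ge1}c_nd_n\le cN/(1-cq)\le1.1$, likewise for $c_n'$, and $\sqrt{u_n}\le0.42\,c_n$. We conclude by \eqref{L}.
\end{proof}

\begin{thm}\label{thm:main}
Let $N\ge6$ and let $(k,l,m)$ be admissible. For all $K,K'$ and all unit vectors $\psi\in H_k\otimes K\otimes K'$,
\[
H_{\rm out}(\psi)\ge h_N(k,l,m)+E_F(\psi_{KK'}).
\]
\end{thm}
\begin{proof}
If $r=0$ or $k=0$, then $h=H_{\min}$ and Proposition \ref{prop:ext} applies. Otherwise we may assume $a,r\ge1$ by symmetry. Since $0.4\sqrt{G\mc E}\le0.15\,\mc E+0.27\,G$, Lemmas \ref{lem:main} and \ref{lem:cross} give $\mc F\ge\mc F_0+\mu H(\sigma)-0.79\,G$. As $\mu\ge0.94$, this is at least $\mc F_0+\mu E_F(\psi_{KK'})$. Compare \eqref{Hout} and \eqref{h}.
\end{proof}

\begin{cor}\label{cor:add}
Let $N\ge6$, let $\Phi$ be $\Phi_k^{l,\bar m}$ or $\Phi_k^{\bar l,m}$, and let $\Psi$ be any quantum channel. Then $H_{\min}(\Phi)=h_N(k,l,m)$ and
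\[
H_{\min}(\Phi\otimes\Psi)=H_{\min}(\Phi)+H_{\min}(\Psi).
\]
If $k\in\{l+m,|l-m|\}$, the displayed identity holds for all $N\ge3$.
\end{cor}
\begin{proof}
Apply a Stinespring isometry of $\Psi$ to a pure input of $\Phi\otimes\Psi$, and call the result $\psi$. Take the output space of $\Psi$ to be $K$ for the first choice of $\Phi$ and $K'$ for the second. Every vector in a decomposition of $\psi_{KK'}$ lies in the range of the isometry, so $E_F(\psi_{KK'})\ge H_{\min}(\Psi)$. Theorem \ref{thm:main} and Proposition \ref{prop:ext} give the lower bounds, and product inputs attain them.
\end{proof}

\section{The classical capacity of $O_N^+$-TL-channels}\label{sec:cap}

To pass from $H_{\min}$ to $\chi$ we need an ensemble of minimizers whose average is maximally mixed. Call an operator on $H_n$ \emph{fully separable} if it is a nonnegative combination of projections onto vectors $\xi_1\otimes\dots\otimes\xi_n\in H_n$. Such operators form a closed cone.

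\subsection{Full separability of the Jones-Wenzl projections}
We will split off one leg at a time, keeping the errors small in the following norm. A \emph{symbol} is a finite family $y$ of operators $y_{ij}:H_1^{\otimes j}\to H_1^{\otimes i}$. For a parameter $\Theta\ge1$, put
\[
[y]=\sum_{i,j}\sum_{I,J}\la e_I,y_{ij}e_J\ra S_{e_I}S_{e_J}^*,\qquad\|y\|_*=\sum_{i,j}\Theta^{(i+j)/2}\|y_{ij}\|_2 .
\]
For operators from $H_n$ to itself only the terms $y_{jj}$ with $j\le n$ occur. We call $j$ their \emph{range}, and $[y_{jj}]=p_n(y_{jj}\otimes1)p_n$.

Let $E\subset H_1$ have dimension $N'\ge N-1$, and let $v$ be uniformly distributed on its unit sphere. For a symbol $f=f(v)$ depending on $v$, define $|f|$ like $\|\cdot\|_*$, with $\|f_{ij}\|_{L^2}=(\E\|f_{ij}(v)\|_2^2)^{1/2}$ in place of $\|\cdot\|_2$. Let $P_E$ be the projection onto $H_n\cap(E\otimes H_{n-1})$. Let $P_v$ be the projection of $H_{n-1}$ onto $\ker Q_v$; it is $P_{\bar v^\perp}$ with $n-1$ in place of $n$. For $F_v\in B(H_{n-1})$ put
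\[
\mc I(F)=N'\,P_E\,\E\big(|v\ra\la v|\otimes F_v\big)P_E .
\]
Below, $O(\cdot)$ hides absolute constants. The term $o(1)$ tends to $0$ as $N\to\infty$ with $\Theta$ fixed, uniformly in $n$, $E$ and $f$.

\begin{lem}\label{lem:step}
There is an absolute constant $C_0\ge1$ with the following property. Let $n\ge2$ and $t\ge1$. For every $f$ there are $f',f''$ such that
\[
\mc I([f])=\mc I(P_v[f']P_v)+\mc I([f'']),
\]
\[
\sup_v\|f'(v)\|_*\le C_0t|f|,\qquad|f''|\le\big(C_0\Theta^2t^{-3}+o(1)\big)|f| .
\]
For $f=1$ the identity holds with $f'=1$ and $|f''|=o(1)$.
\end{lem}
\begin{proof}
Replacing $y_{ij}$ by $p_iy_{ij}p_j$ does not change $[y]$. So by \eqref{wick}, multiplying by $S_e$ or $S_e^*$ on either side, with $e$ a unit vector, turns each term of a symbol into at most two terms of no larger Hilbert-Schmidt norm. It thus increases $|\cdot|$ by a factor of at most $2\Theta^{1/2}$, even if $e$ depends on $v$. We have
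\[
P_v=\tfrac12+(\tfrac12-Q_v)\big(1-4(Q_v-Q_v^2)\big)^{-1/2},\qquad Q_v-Q_v^2=\tfrac{[n-2]}{[n-1]}S_{\bar v}S_vS_v^*S_{\bar v}^* .
\]
Expand the square root in a power series. It follows that multiplication by $P_v-1+Q_v$ costs a factor $o(1)$, and multiplication by $P_v$ a factor $O(\Theta)$.

It suffices to treat a single term $f$, of range $j\le n-1$, with $\|f\|_{L^2}=1$. Write
\[
N'\,\E\big(|v\ra\la v|\otimes f(v)\big)=1_E\otimes z^0+z,\qquad\Tr_Ez=0 ,
\]
where $\Tr_E$ acts on the first leg. Then $\mc I([f])=P_E((1_E\otimes z^0+z)\otimes1)P_E$. The function
\begin{equation}\label{affine}
g(v)=z^0+(N'+1)\la v|z|v\ra,\qquad\|g\|_{L^2}^2=\|z^0\|_2^2+\tfrac{N'+1}{N'}\|z\|_2^2,
\end{equation}
produces the same $z^0$ and $z$. It is an orthogonal projection of $f$ in $L^2$, so $\|z^0\|_2,\|z\|_2\le1$. If $j\ge1$, compress $z^0$ to $H_j$ and $z$ to $H_{j+1}\cap(E\otimes H_j)$, and then move $1_E\otimes\Tr_Ez/N'$ from $z$ to $1_E\otimes z^0$. This does not change $\mc I([g])=\mc I([f])$. Afterwards $g(v)\in B(H_j)$ and $\Tr_Ez=0$. Moreover $z^0$, $z$, $(\cap\otimes1)z$ and $z(\cup\otimes1)$ have Hilbert-Schmidt norm $O(1)$, since only the part just moved contributes to the last two.

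We claim that $\mc I(P_v[g]P_v-[g])=\mc I([g''])$ with $|g''|=o(1)\Theta^j$. Suppose $j\ge1$. The moment formula on the sphere gives
\[
\E\|(\la\bar v|\otimes1)z^0\|_2^2\le\frac{\|z^0\|_2^2}{N'},\qquad
\E\|\la v\otimes\bar v|z|v\ra\|_2^2\le\frac{2\|z\|_2^2+\|(\cap\otimes1)z\|_2^2}{N'^3}.
\]
Thus $\|(\la\bar v|\otimes1)g\|_{L^2}=O(N^{-1/2})$. By \eqref{wick}, $Q_v[g]$ has a symbol of norm $o(1)\Theta^j$. The same holds for $[g]Q_v$, and the claim follows.

Suppose $j=0$. Up to a symbol of norm $o(1)$, the difference $P_v[g]P_v-[g]$ is $-g(v)Q_v$. Modulo terms with a cup or a cap, which $P_E$ kills, the moment formula gives
\[
N'\,\E\big(g(v)|v\ra\la v|\otimes|\bar v\ra\la\bar v|\big)\equiv\frac{z^0}{N'+1}1_E\otimes1_{\bar E}+\frac{z\otimes1_{\bar E}+1_E\otimes z^t}{N'+2}.
\]
By \eqref{affine}, the right side comes from a symbol of range one with $L^2$ norm $O(N^{-1/2})$. This proves the claim, and also the assertion for $f=1$.

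Finally, $g$ is the restriction to the sphere of a homogeneous quadratic polynomial with values in a Hilbert space. Gaussian hypercontractivity \cite[Theorem 5.10]{Ja97} gives $\|g\|_{L^8}\le7\|g\|_{L^2}$. Let $f'=g$ where $\|g(v)\|_2\le t$, and $f'=0$ elsewhere. Then $\|g-f'\|_{L^2}=O(t^{-3})$, so $P_v[g-f']P_v$ has a symbol of norm $O(\Theta^{j+2}t^{-3})$. Subtracting $g''$ from this symbol gives $f''$.
\end{proof}

\begin{thm}\label{thm:sep}
There is an absolute constant $N_0\ge6$ such that $p_n$ is fully separable for all $N\ge N_0$ and all $n$.
\end{thm}
\begin{proof}
Put $\Theta=40C_0t$, and fix $t$ so large that $C_0\Theta^2t^{-3}\le\frac14$. For $N$ large we prove the following by induction on $n$: if $E$ has codimension at most one, and $y$ is a Hermitian symbol with no term of range $0$ and $\|y\|_*\le\frac12$, then $P_E(1+[y])P_E$ is fully separable. The theorem is the case $E=H_1$, $y=0$.

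For $n=1$ the operator is positive, which suffices. Let $n\ge2$. Compress the first leg of each term of $y$ to $E$ and apply \eqref{affine}. This gives $P_E[y]P_E=\mc I([f])$. Each range has dropped by one, so $|f|\le2\|y\|_*/\Theta\le1/\Theta$. Also $P_E=\mc I(1)$.

Apply Lemma \ref{lem:step} to $1$, add its remainder to $f$, and then apply the lemma repeatedly to the remainder. For large $N$ the norm of the remainder is at least halved each time. Summing the series and taking Hermitian parts, we get
\[
P_E(1+[y])P_E=\mc I\big(P_v(1+[f'])P_v\big)=N'\,\E\big(|v\ra\la v|\otimes P_v(1+[f'(v)])P_v\big),
\]
where $\sup_v\|f'(v)\|_*\le2C_0t(1/\Theta+o(1))\le\frac1{10}$. The second equality holds because $v\otimes\ker Q_v\subset H_n$. Absorb the term of range $0$ into a positive factor. The induction hypothesis then applies to each $P_v(1+[f'(v)])P_v$. No condition imposed on $N$ depends on $n$.
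\end{proof}

\subsection{The capacity formula}

\begin{thm}\label{thm:cap}
Let $N\ge N_0$ and let $(k,l,m)$ be admissible. Then
\begin{align*}
C(\Phi_k^{l,\bar m})=\chi(\Phi_k^{l,\bar m})&=\log[l+1]-h_N(k,l,m),\\
C(\Phi_k^{\bar l,m})=\chi(\Phi_k^{\bar l,m})&=\log[m+1]-h_N(k,l,m).
\end{align*}
If $\Phi$ is either of these channels and $\Psi$ is any channel, then
\[
\chi(\Phi\otimes\Psi)=\chi(\Phi)+\chi(\Psi),\qquad C(\Phi\otimes\Psi)=C(\Phi)+C(\Psi).
\]
\end{thm}
\begin{proof}
We treat $\Phi=\Phi_k^{l,\bar m}$; the other case is symmetric. By Schur's lemma $\Phi(p_k/d_k)=p_l/d_l$. By Theorem \ref{thm:sep}, $p_k/d_k$ is a mixture of product vectors, each of output entropy $h$. Hence $\chi(\Phi)\ge\log d_l-h$.

For the converse we argue as in \cite{MaShWi04}. Take a pure ensemble for $\Phi\otimes\Psi$, with weights $\pi_x$. Let $\psi^x$ be the vectors obtained as in Corollary \ref{cor:add}, and let $\omega$ be the average state on $K$. By subadditivity of entropy and Theorem \ref{thm:main}, the Holevo quantity is at most
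\[
\log d_l-h+H(\omega)-\sum_x\pi_xE_F(\psi^x_{KK'}).
\]
Optimal decompositions of the $\psi^x_{KK'}$ form an ensemble for $\Psi$ with average output $\omega$. So the last two terms together are at most $\chi(\Psi)$. Since $\chi$ is superadditive, this proves the statements about $\chi$. Iterating gives $\chi((\Phi\otimes\Psi)^{\otimes n})=n\chi(\Phi)+\chi(\Psi^{\otimes n})$, and the statements about $C$ follow.
\end{proof}

\begin{rem}
The upper bounds in this proof hold for all $N\ge6$. For $k\le2$ the group $U(N)$ acts irreducibly on $H_k$ (by $U\otimes\bar U$ when $k=2$) and preserves product vectors. So $p_k$ is fully separable, and Theorem \ref{thm:cap} holds for all $N\ge6$ in that case.
\end{rem}

\begin{ex}
For $r=1$ the operators $A_0$ and $B_0$ commute, and $h$ is the entropy of the probability vector with $N$ entries proportional to
\[
\Big(1,\dots,1,\ 1-\tfrac{[l-1]}{[l]},\ 1-\tfrac{[m-1]}{[m]}\Big).
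\]
In particular, for every $N\ge6$,
\[
C(\Phi_2^{2,\bar2})=\log\frac{N(N^2-1)}{N^2-2}+\frac{2(N-1)}{N^2-2}\log\Big(1-\frac1N\Big).
\]
\end{ex}

\end{document}
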